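\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\out}{out}

\title{Distributed Private Heavy Hitters without an Honest Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how many users are needed to find a \emph{heavy hitter} with information-theoretic \emph{differential privacy} when there is no trusted party and half or more of the users may collude. Each user holds a set of elements from a universe of size $N$. Some element is held by an $\alpha$ fraction of the users, and the goal is to find one held by more than a $\kappa$ fraction. The users may run any protocol over private channels. If a $\gamma\ge 1/2$ fraction may collude, then the optimal number of users is
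\[
\tilde\Theta\big(N^{1/(2J)}\big),\qquad J=\Big\lceil \log_2\frac{\alpha+2\gamma-1}{\kappa+2\gamma-1}\Big\rceil ,
\]
whenever the logarithm is not an integer. Our protocol runs in time polynomial in $N$, and our lower bound allows unlimited interaction. We also show that collusion of exactly half of the users is a regime of its own. For the easiest version of the problem, the optimal number of users is $\Theta(\log N)$ below one half, $2^{\Theta(\sqrt{\log N})}$ at one half, and $N^{\Theta(1)}$ at every fixed fraction above it. Finally, at every fixed fraction above one half, privately learning parities from noiseless uniform examples takes exponentially many users.
\end{abstract}

\section{Introduction}
Suppose that $n$ users of a web browser would like to discover a site that many of them have visited. Each has a browsing history, which is a subset of a universe of $N$ sites, and none is willing to hand it to an administrator. They can exchange messages, but each suspects that many of the others will pool what they see. How many users must take part before a popular site can be found with a formal guarantee of privacy?

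Hsu, Khanna and Roth~\cite{HKR12} asked what it costs to find such a \emph{heavy hitter} under \emph{differential privacy} without a trusted administrator. They gave each user a single element and worked in the \emph{local} model, where a user relies on nobody else. That case is now settled, with efficient and optimal algorithms~\cite{BS15,BNS18}. When users hold sets, the problem is also called \emph{selection}, and trust matters far more. An administrator needs $O(\log N)$ users~\cite{MT07}, while the local model needs $\Omega(N\log N)$~\cite{Ull18}.

Between these extremes lies the general model of distributed differential privacy~\cite{BNO08}. The users are connected by private channels, and each must be protected from every coalition of at most $t$ others. At $t=n-1$ this is the local model. For $t<n/2$, secure multiparty computation replaces the administrator at no cost in accuracy~\cite{BGW88,DKMMN06}. We study the range in between, where general secure computation is impossible without hardness assumptions, but many users are still honest. To our knowledge, no protocol in this range was known to find even a crude approximation to the heavy hitter with $N^{1/2-\Omega(1)}$ users, and no lower bound ruled out a crude approximation with $O(\log N)$ users. We find the exact exponent of $N$.

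\subsection{Our Results}
In this summary $\epsilon$ is a constant, $\delta=1/N$, and $\tilde\Theta$ hides powers of $\log N$. Section~\ref{sec:main} gives the dependence on all parameters.

Suppose that a $\gamma\ge1/2$ fraction of the users may collude, and write $\eta=2\gamma-1$. If some element is held by an $\alpha$ fraction of the users, then finding one held by more than a $\kappa$ fraction takes
\[
n=\tilde\Theta\big(N^{1/(2J)}\big)\ \text{ users when }\ 2^{J-1}<\frac{\alpha+\eta}{\kappa+\eta}<2^{J}
\]
(Theorem~\ref{thm:exponent}). For example, take $\alpha=1$ and $\kappa=0.01$:
\begin{center}
\begin{tabular}{l|ccccc}
colluding fraction $\gamma$ & $0.49$ & $0.5$ & $0.51$ & $0.6$ & $0.9$\\ \hline
users, up to logarithmic factors & $1$ & $N^{1/14}$ & $N^{1/12}$ & $N^{1/6}$ & $N^{1/4}$
\end{tabular}
\end{center}

Next, we consider the easiest version of the problem: one element is held by everybody, and any element held by at least two users is an acceptable answer. This takes $\Theta(\log N)$ users when $t<n/2$, takes $2^{\Theta(\sqrt{\log N})}$ users when $t=n/2$, and takes $N^{\Theta(1)}$ users for any fixed $\gamma>1/2$ (Theorem~\ref{thm:critical}). Thus a strict honest majority is necessary to match a trusted administrator, even on this version.

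Finally, we show that learning a parity on $d$ bits from noiseless uniform examples takes $2^{\Omega(\eta d)}$ users (Theorem~\ref{thm:parity}). The exponential separation between the local and centralized models in~\cite{KLNRS08} therefore persists when $49\%$ of the users are honest.

\subsection{Our Techniques}
Both bounds are governed by the map $f\mapsto 2f+\eta$. To see why, divide the users into two sides, each a $1-\gamma$ fraction, and a middle, which is an $\eta$ fraction. Either side could be the set of honest users. An element held by a $2f+\eta$ fraction of the users has at least $fn$ holders on one side.

For the upper bound, we build a test that detects elements of frequency above $2f+\eta$ and reveals essentially \emph{nothing} about elements of frequency below $f$. The test runs one secure computation for each possible set of holders, with an adversary structure tailored to that set. Many of these computations are insecure against the actual coalition, but for a light element each insecure one receives only random inputs from the honest parties. The test is run by anonymous delegates, so that even for a heavy element the coalition learns only a small sample. We then search in $J$ stages. Each stage either succeeds or certifies that few elements exceed its threshold, which lets the next stage test $N^{1/J}$ times as many elements for the same privacy cost.

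For the lower bound, a reduction to two parties cannot work. When $\gamma=1/2$ and $\alpha>2\kappa$, two curators, each holding half of the data, can solve the problem with $O(\log N)$ users by searching separately. We instead use many cuts of the same protocol. By sliding a cut across the middle, we show that the output cannot notice a bundle of elements if each side, and each small piece of the middle, already holds about $n^2$ similar bundles as camouflage. The camouflage is itself a bundle, held by fewer users, and we hide it in the same way. After $J$ levels it consists only of light elements, and it fits in a universe of size about $n^{2J}$.

\subsection{Related Work}
The model is due to Beimel, Nissim and Omri~\cite{BNO08}, who studied the communication needed for sums. McGregor et al.~\cite{MMPRTV10} proved lower bounds for two parties. The closest work to ours is that of Cheu and Ullman~\cite{CU21}. They show that selection to small constant additive error needs $\Omega(\sqrt N)$ users in the one-round robust shuffle model and under pan-privacy, and that agnostic parity learning needs exponentially many. Nissim and Yan~\cite{NY22} treat distribution-free parity learning in the robust shuffle model. Cheu and Yan~\cite{CY23} prove lower bounds for non-interactive multi-server protocols, and Asi et al.~\cite{AFNNTZ26} study selection through federated aggregation interfaces. Interactive shuffle protocols are universal given an honest majority~\cite{BHNS20}. Our lower bounds place no restriction on the protocol. Since secure sums implement both aggregation and shuffling, the bounds cover any number of rounds of either, provided privacy holds against half of the users.

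In exact secure computation, Chor and Kushilevitz~\cite{CK91} characterized the Boolean functions that are computable without an honest majority. Chor and Ishai~\cite{CI01} showed that partition arguments do not capture every impossibility.

Several of our ingredients are known. We use the general adversary structures of Hirt and Maurer~\cite{HM00}. Testing a masked veto for zero inside a secure computation follows Halevi et al.~\cite{HIKR18}. Anonymous communication from sums, and private channels from anonymity, go back to~\cite{Cha88,IKOS06}, and anonymous committees appear in~\cite{YOSO21}. The lower bound uses the cut-and-paste property of transcripts~\cite{BJKS04} and the arcsine prior of fingerprinting codes~\cite{Tar08,BUV14}. Lemma~\ref{lem:corr} is a variant of standard bounds for local randomizers~\cite{KLNRS08,CU21}.

\section{Preliminaries}
A database is a tuple $v=(v^1,\dots,v^n)$, where user $i$ holds the set $v^i\subseteq[N]$. We write $v_y$ for the number of users who hold $y$. Two databases are \emph{neighbors at $i$} if they differ only in $v^i$, which may change arbitrarily.

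\begin{definition}
A protocol is \emph{$(a,b)$-accurate} if, on every database with $\max_y v_y\ge a$, with probability at least $2/3$ it outputs an element $y$ with $v_y>b$.
\end{definition}

\subsection{Differential Privacy}
A protocol proceeds in synchronous rounds, in which users toss private coins and send finite messages over pairwise private channels. It ends, with probability one, when user $1$ announces the output to everyone. All users follow the protocol. The \emph{view} of a coalition $C\subseteq[n]$ consists of its members' inputs, coins and messages. Users outside $C$ are \emph{honest}. An untrusted server or public coins add nothing, since they can be emulated by announcing their messages to everyone.

\begin{definition}[\cite{BNO08}]
A protocol is \emph{$(t,\epsilon,\delta)$-private} if for every $C$ with $|C|\le t$, every $i\notin C$, all neighbors $v,v'$ at $i$, and every event $S$,
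\[
\Pr[\mathrm{View}_C(v)\in S]\le e^\epsilon\Pr[\mathrm{View}_C(v')\in S]+\delta .
\]
\end{definition}
We assume throughout that $0<\epsilon\le1$ and $1\le t\le n-1$.

\begin{theorem}[Composition~\cite{DRV10}]\label{thm:comp}
Let $0<\delta\le1/2$. The joint output of $T$ independent $(\epsilon_0,0)$-differentially private algorithms is $(\epsilon,\delta)$-differentially private if $\epsilon_0\le\epsilon/\sqrt{8T\ln(1/\delta)}$.
\end{theorem}

\subsection{Cryptographic and Probabilistic Tools}
Suppose that each party $i$ holds an element $r_i$ of a finite abelian group. To \emph{mask} these values, each party $i$ sends a uniform pad $p_{ij}$ to every other party $j$ and computes $\tilde r_i=r_i+\sum_{j\ne i}(p_{ij}-p_{ji})$. Then $\sum_i\tilde r_i=\sum_i r_i$. Given all the $r_i$ and the pads that touch a coalition $C$, the values $(\tilde r_i)_{i\notin C}$ are uniform subject to their sum. That sum equals $\sum_{i\notin C}r_i$ plus a quantity known to $C$. Announcing the masked values is therefore a \emph{secure sum}: a coalition of any size learns only the sum of the honest inputs.

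\begin{theorem}[\cite{HM00,Mau06}]\label{thm:hm}
Let $\cZ$ be a family of subsets of $[m]$ such that $C\cup C'\neq[m]$ for all $C,C'\in\cZ$. Every Boolean circuit can be evaluated by $m$ parties over private channels so that all of them learn the output and, for each $C\in\cZ$, the distribution of the view of $C$ depends only on its inputs and the output. The communication pattern is fixed, and the cost is polynomial in $m$, $|\cZ|$ and the size of the circuit.
\end{theorem}

We write $\TV$ for total variation distance and $\nu(h)$ for the mean of a function $h$ under $\nu$. We use Hoeffding's inequality. We also use the Chernoff bound in the following form: a sum of independent indicators with mean at most $\mu$ exceeds $3\mu$ with probability at most $e^{-\mu}$.

\section{Matching Upper and Lower Bounds}\label{sec:main}

\subsection{An Upper Bound via Quiet Threshold Tests}
Our protocol, \emph{Quiet-HH}, is given in Algorithm~\ref{alg:main}. We first describe its two components. The first is a threshold test among $m$ parties that stays silent on light inputs, even if most of the parties collude.

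\begin{lemma}[Quiet test]\label{lem:quiet}
Let $u>0$, $0\le h\le m/2$ and $w=\lceil 2u+m-2h\rceil$, and let $\ell$ be a positive integer. There is a protocol for $m$ parties holding bits $z\in\{0,1\}^m$, with a fixed communication pattern and cost $\mathrm{poly}(2^m,\ell)$, whose result is either ``fire'' or ``do not fire,'' and which has the following properties.
\begin{enumerate}
\item If $|z|\ge w$, it fires. If $|z|<w$, it fires with probability at most $2^{m-\ell}$.
\item If $|z|<u$ and $|C|\le m-h$, then the view of $C$, together with the result, is within distance $2^{m-\ell}$ of a distribution that depends only on $C$ and $(z_k)_{k\in C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $K\subseteq[m]$ of size $w$, let
\[
\cZ_K=\{C\subseteq[m] : |C|\le m-h,\ |K\setminus C|<u\}.
\]
No two sets $C,C'\in\cZ_K$ cover $[m]$. If they did, then $|C\cap C'|\le m-2h$, and so
\[
|K|\le|K\setminus C|+|K\setminus C'|+|C\cap C'|<2u+m-2h\le w .
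\]
The parties do the following independently for each $K$. Party $k$ draws $r_k$ uniformly from $\FF_2^\ell$ if $k\in K$ and $z_k=0$, and otherwise sets $r_k=0$. The parties mask these values. They then apply Theorem~\ref{thm:hm}, with the family $\cZ_K$, to decide whether the masked values sum to zero. The test fires if the sum is zero for some $K$.

The sum for $K$ is zero if $z_k=1$ for all $k\in K$, and is uniform otherwise. This proves the first property. For the second, we simulate the execution for each $K$ separately.

Suppose that $C\in\cZ_K$. Its view of the secure computation can be sampled from its own masked values and the output. Since $|z|<u\le w$, that output is ``nonzero'' except with probability $2^{-\ell}$. So the view can be sampled from $(z_k)_{k\in C}$ with error $2^{-\ell}$.

Suppose that $C\notin\cZ_K$. Then $|K\setminus C|\ge u>|z|$, so some honest member of $K$ has $z_k=0$. Hence the honest masked values are jointly uniform and independent of all that $C$ saw while masking. The view and the output can be sampled exactly, by running the honest parties on uniform inputs.

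There are at most $2^m$ sets $K$, and the errors add.
\end{proof}

On a heavy input, this test may reveal which parties hold a one. The second component makes that harmless by hiding who the parties are.

To \emph{elect a delegate}, each user volunteers with probability $1/n$, and the volunteers are counted by a secure sum modulo $n+1$. This is repeated until there is exactly one volunteer, who \emph{owns} the delegate. The expected number of attempts is at most $e$. Elections do not depend on the data, and the owners of different delegates are independent uniform users. A coalition learns only its own choices and the number of honest volunteers in each attempt. So, given its view, the owners of the delegates that it does not own are independent uniform \emph{honest} users.

Delegates communicate through secure sums, to which all uninvolved users contribute zero. To announce a message, the owner contributes that message. To send a message privately, the sender's owner contributes the message and the receiver's owner contributes a uniform pad, which she then subtracts from the total. (A user who owns both contributes the sum.) If both owners are honest, the coalition learns only a uniform value. In this way the delegates can run any protocol with a fixed communication pattern. The view of a coalition of users can then be sampled from its view of the elections, the view of the delegates it owns, and the announcements.

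\medskip
We now fix the parameters. Let $\gamma\in[1/2,1)$, $\eta=2\gamma-1$, $t\le\gamma n$, $0<\kappa<\alpha\le1$ and $0<\delta\le1/3$. Let the integer $1\le J\le\log_2N$ and the number $0<\xi\le1-\gamma$ satisfy
\begin{equation}\label{eq:gap}
\alpha+\eta\ \ge\ 2^{J-1}(\kappa+\eta+17\xi).
\end{equation}
Define thresholds $f_1=\kappa+6\xi$ and $f_j=2f_{j-1}+\eta+11\xi$. The quantity $f_j+\eta+11\xi$ doubles at each step, so \eqref{eq:gap} gives $f_J\le\alpha$. Let
\[
L=\lceil N^{1/J}\rceil,\qquad \lambda=\lceil\ln(8/\delta)\rceil,\qquad Q=\lambda(L+L^2+\dots+L^J).
\]
Since $L^J\le N^2$, we can choose $m,\ell=O(\xi^{-2}\log(N/\delta))$ so that
\[
\beta:=3e^{-2\xi^2m}+2^{m-\ell}\le\frac{\delta}{32Q}.
\]
Finally, assume that
\begin{equation}\label{eq:n}
n\ \ge\ \frac{\sqrt{24J\lambda Lm\ln(2/\delta)}}{\xi^2\epsilon}.
\end{equation}
In particular, $n\ge1/\xi$.

\begin{algorithm}[t]
\caption{Quiet-HH}\label{alg:main}
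\begin{algorithmic}
\REQUIRE Private sets $v^i\subseteq[N]$, $i\in[n]$, and the parameters fixed in the text.
\ENSURE An element of $[N]$, or $\perp$.
\STATE User $1$ announces lists $Y_1,\dots,Y_J$, where $Y_j$ has $\lambda L^j$ independent uniform entries from $[N]$.
\FOR{$j=1$ to $J$}
\FOR{each entry $y$ of $Y_j$}
\STATE Elect $m$ new delegates.
\STATE Delegate $k$ lets $z_k$ indicate whether its owner holds $y$, and flips $z_k$ with probability $\xi$.
\IF{$j=1$}
\STATE The delegates announce $z$. The test fires if $|z|\ge(\kappa+3\xi)m$.
\ELSE
\STATE The delegates run the quiet test with $u=(f_{j-1}+3\xi)m$ and $h=(1-\gamma-\xi)m$, and announce the result.
\ENDIF
\STATE If the test fired, output $y$ and halt.
\ENDFOR
\ENDFOR
\STATE Output $\perp$.
\end{algorithmic}
\end{algorithm}

For the analysis, fix a database $v$ and a coalition $C$ with $|C|\le t$, and put $f(y)=v_y/n$. Call an entry $y$ of $Y_j$ \emph{decisive} if $f(y)\ge f_j$. Call it \emph{loud} if $j=1$ or $f(y)\ge f_{j-1}$. These terms always refer to $v$, even when the protocol is run on a neighbor of $v$.

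\begin{lemma}\label{lem:test}
Consider the test of an entry $y$ of $Y_j$, run on $v$ or on a neighbor of $v$.
\begin{enumerate}
\item If $y$ is decisive, the test fires except with probability $\beta$. If $f(y)\le\kappa$, it fires with probability at most $\beta$.
\item The view of $C$ can be sampled exactly from the inputs of $C$ and $m$ independent bits. Each of these bits is $(1/(\xi^2n),0)$-differentially private in the honest users' data.
\item If $y$ is not loud, the view of $C$ can be sampled to within distance $\beta$ from the inputs of $C$ alone.
\end{enumerate}
\end{lemma}
\begin{proof}
The bits $z_k$ are independent, and their common mean is within $\xi+1/n\le2\xi$ of $f(y)$. Each delegate has an honest owner with probability at least $1-\gamma$. By Hoeffding's inequality, except with probability $3e^{-2\xi^2m}$, we have $\big||z|/m-f(y)\big|<3\xi$ and at least $h$ delegates are honest. For $j\ge2$ we have $2u+m-2h=(f_j-3\xi)m$, and for $j=1$ the firing threshold is $(f_1-3\xi)m$. Parts 1 and 3 now follow from Lemma~\ref{lem:quiet}.

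For part 2, let $g$ be the fraction of honest users who hold $y$. Given the coalition's view of the elections, the bits of the honest delegates are independent with mean $\xi+(1-2\xi)g$. The rest of the test can be simulated from these bits and the inputs of $C$. This mean lies in $[\xi,1-\xi]$, and one honest user changes it by at most $1/((1-\gamma)n)\le1/(\xi n)$. So the probability of each outcome changes by a factor of at most $1+1/(\xi^2n)$.
\end{proof}

It remains to show that few loud entries are ever tested. Let $\rho_j$ be the fraction of elements $y\in[N]$ with $f(y)\ge f_j$. Let $j^*$ be the first $j\le J$ with $\rho_jL^j\ge1$, or $J$ if there is none. Call the lists \emph{good} if
\begin{itemize}
\item $Y_1,\dots,Y_{j^*}$ have at most $3J\lambda L$ loud entries in total, and
\item $Y_{j^*}$ has a decisive entry, provided that $\rho_{j^*}L^{j^*}\ge1$.
\end{itemize}

\begin{lemma}\label{lem:lists}
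The lists are good except with probability $\delta/4$.
\end{lemma}
\begin{proof}
The list $Y_1$ has $\lambda L$ entries. For $2\le j\le j^*$, the expected number of loud entries of $Y_j$ is $\lambda L^j\rho_{j-1}<\lambda L$. So the first condition fails with probability at most $e^{-J\lambda L}\le e^{-\lambda}$. The second fails with probability at most $(1-L^{-j^*})^{\lambda L^{j^*}}\le e^{-\lambda}$.
\end{proof}

\begin{lemma}\label{lem:privacy}
Quiet-HH is $(t,\epsilon,\delta)$-private.
\end{lemma}
\begin{proof}
Let $v'$ be a neighbor of $v$ at some $i\notin C$, and fix good lists. Consider the following simulator for the view of $C$. It generates loud tests by part 2 of Lemma~\ref{lem:test} and all other tests by part 3. It stops when a test fires, or at the end of stage $j^*$.

The tests use independent coins. The real protocol runs past stage $j^*$ with probability at most $\beta$, because either $j^*=J$ or $Y_{j^*}$ has a decisive entry. So on each of $v$ and $v'$, the simulated view is within $(Q+1)\beta\le\delta/16$ of the real one.

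The simulator accesses the honest data only through at most $3J\lambda Lm$ independent bits, each of which is $(1/(\xi^2n),0)$-private. By \eqref{eq:n} and Theorem~\ref{thm:comp}, its outputs on $v$ and $v'$ satisfy the privacy inequality with parameters $(\epsilon,\delta/2)$. Now average over the lists, whose distribution does not depend on the data. The real views satisfy the inequality with additive term at most $\delta/2+(1+e)\delta/16+\delta/4\le\delta$.
\end{proof}

\begin{theorem}\label{thm:upper}
Under \eqref{eq:gap}, Quiet-HH is $(t,\epsilon,\delta)$-private and $(\alpha n,\kappa n)$-accurate for all $n\ge n_0$, where
\[
n_0=O\left(\frac{\sqrt J\,N^{1/(2J)}\log^{3/2}(N/\delta)}{\xi^3\epsilon}\right).
\]
Its expected running time is $\mathrm{poly}(n)\cdot(N/\delta)^{O(1/\xi^2)}$.
\end{theorem}
\begin{proof}
The bound on $n_0$ is \eqref{eq:n}, and privacy is Lemma~\ref{lem:privacy}. Suppose that some $y$ has $f(y)\ge\alpha\ge f_J$. Then $\rho_JL^J\ge1$, so good lists contain a decisive entry. By Lemmas~\ref{lem:test} and~\ref{lem:lists}, except with probability $\delta/4+Q\beta\le1/3$, some test fires and no test with $f(y)\le\kappa$ fires. For the running time, there are at most $Q$ tests, each of expected cost $\mathrm{poly}(n,2^m,\ell)$.
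\end{proof}

\subsection{A Lower Bound via Moving Cuts}
We now show that no protocol improves on this exponent. Throughout, $t\ge n/2$ and $\Delta=2t-n$.

\begin{theorem}\label{thm:lower}
Let $1\le b<a\le n$ and $J\ge1$ be integers with $a+\Delta\le2^J(b+\Delta)$, and let $\delta\le1/(100Ja)$. If there is a $(t,\epsilon,\delta)$-private, $(a,b)$-accurate protocol, then
\[
N<10\,\frac ab\,\big(2+(100\epsilon Ja)^2\big)^J .
\]
\end{theorem}

For a nonempty proper subset $U\subset[n]$, the \emph{cut transcript} $\Pi_U$ is the record of all messages passed between $U$ and its complement. It determines the output. Call $U$ \emph{balanced} if $n-t\le|U|\le t$. Both sides of a balanced cut are permitted coalitions, and both see $\Pi_U$. So the transcript of a balanced cut is $(\epsilon,\delta)$-differentially private in the input of \emph{every} user.

\begin{lemma}\label{lem:rect}
Let $\Pi_U(\mu,\nu)$ be the law of the cut transcript when the inputs of $U$ and of $U^c$ are independent, with laws $\mu$ and $\nu$. Then
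\[
\TV\big(\Pi_U(\mu',\nu'),\Pi_U(\mu,\nu)\big)\le\TV\big(\Pi_U(\mu',\nu),\Pi_U(\mu,\nu)\big)+\TV\big(\Pi_U(\mu,\nu'),\Pi_U(\mu,\nu)\big).
\]
Moreover, the distance between the views of $U^c$ under $(\mu',\nu)$ and under $(\mu,\nu)$ equals the distance between the corresponding cut transcripts.
\end{lemma}
\begin{proof}
The event $\Pi_U=\pi$ says that each side, when fed the incoming messages of $\pi$, produces the outgoing messages of $\pi$. It is thus the intersection of an event about the inputs and coins of $U$ with an event about those of $U^c$. So its probability has the form $F_\mu(\pi)G_\nu(\pi)$, and the conditional law of the view of $U^c$ given $\pi$ does not depend on $\mu$. This proves the second claim.

For the first, let $x=F_{\mu'}/F_\mu$ and $y=G_{\nu'}/G_\nu$. Taking expectations under $\Pi_U(\mu,\nu)$, the three distances are $\EE(1-xy)_+$, $\EE(1-x)_+$ and $\EE(1-y)_+$. For $x,y\ge0$ we have $(1-xy)_+\le(1-x)_++(1-y)_+$.
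\end{proof}

The next lemma bounds the effect of changing many blocks of users by the effects of changing one block at a time, with all other blocks left \emph{unchanged}. An ordinary hybrid argument does not give this.

\begin{lemma}[Moving cuts]\label{lem:moving}
Let $W_0,\dots,W_r$ partition the users into nonempty blocks, with $r\ge1$, and let $U_k=W_0\cup\dots\cup W_k$ for $0\le k<r$. For $S\subseteq\{0,\dots,r\}$, let $D_S$ draw the inputs of the blocks independently, using a law $\nu_k$ for $k\in S$ and a law $\mu_k$ for $k\notin S$. Let $e_k$ be the maximum of $\TV(\Pi_U(D_{\{k\}}),\Pi_U(D_\emptyset))$ over those $U\in\{U_{k-1},U_k\}$ that are defined. Then
\[
\TV\big(\out(D_{\{0,\dots,r\}}),\out(D_\emptyset)\big)\le3\sum_{k=0}^re_k .
\]
\end{lemma}
\begin{proof}
Write $D_{\le k}=D_{\{0,\dots,k\}}$ and $d_k=\TV(\Pi_{U_k}(D_{\le k}),\Pi_{U_k}(D_\emptyset))$. Then $d_0=e_0$. For $1\le k\le r$, Lemma~\ref{lem:rect} at the cut $U_{k-1}$ gives
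\begin{equation}\label{eq:paste}
\TV\big(\Pi_{U_{k-1}}(D_{\le k}),\Pi_{U_{k-1}}(D_\emptyset)\big)\le d_{k-1}+e_k .
\end{equation}
By the triangle inequality, the laws of $\Pi_{U_{k-1}}$ under $D_{\le k}$ and $D_{\{k\}}$ are within $d_{k-1}+2e_k$. These two input distributions differ only inside $U_{k-1}$. By Lemma~\ref{lem:rect}, the same bound holds for the entire view of $U_{k-1}^c$.

If $k<r$, that view determines $\Pi_{U_k}$, because $U_k^c\subseteq U_{k-1}^c$. So the laws of $\Pi_{U_k}$ under $D_{\le k}$ and $D_{\{k\}}$ are within $d_{k-1}+2e_k$, and hence $d_k\le d_{k-1}+3e_k$. The lemma follows from \eqref{eq:paste} with $k=r$.
\end{proof}

If $|W_0|,|W_r|\ge n-t$, then all the cuts $U_k$ are balanced. We will bound the terms $e_k$ using the following consequence of privacy.

\begin{lemma}\label{lem:corr}
Let $K$ be a randomized map from a finite set to a countable set, with $\Pr[K(x)\in S]\le e^\epsilon\Pr[K(x')\in S]+\delta$ for all $x,x',S$. Let $(\nu_j,\nu_j')$ be finitely many pairs of input distributions, with weights $\sigma_j\ge0$. Suppose that $\sum_j\sigma_j|\nu_j(h)-\nu'_j(h)|\le\tau$ for every $h$ with values in $[-1,1]$. Then
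\[
\sum_j\sigma_j\TV\big(K(\nu_j),K(\nu'_j)\big)\le\epsilon\tau+2\delta\sum_j\sigma_j .
\]
\end{lemma}
\begin{proof}
Let $q$ be the law of $K(x_0)$ for some fixed $x_0$. Clip each probability $\Pr[K(x)=\pi]$ to the interval $[e^{-\epsilon}q(\pi),e^\epsilon q(\pi)]$. For each $x$, this changes the vector of probabilities by at most $2\delta$ in $\ell_1$ norm. The clipped values can be written $q(\pi)(1+h_\pi(x))$, with $|h_\pi|\le e^\epsilon-1\le2\epsilon$. Therefore
\[
2\TV\big(K(\nu_j),K(\nu'_j)\big)\le4\delta+\sum_\pi q(\pi)\,|\nu_j(h_\pi)-\nu'_j(h_\pi)| .
\]
Multiply by $\sigma_j/2$ and sum over $j$.
\end{proof}

\paragraph{The hard instances.}
We first build a tree whose nodes are sets of users. The root is any set of $a$ users. A node $P$ with $|P|\le b$ is a leaf. Otherwise, take $\min(\Delta,|P|)$ of its users as the \emph{middle}, and divide them into as few parts $G_1,\dots,G_{r-1}$ of size at most $b$ as possible. Divide the remaining users of $P$ as evenly as possible into two \emph{sides} $G_0$ and $G_r$. The nonempty sets $G_k$ are the children of $P$. The tree has three properties.
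\begin{enumerate}
\item Its depth is at most $J$. Indeed, if $|P|+\Delta\le2^k(b+\Delta)$ with $k\ge1$, then each side of $P$ has at most $2^{k-1}(b+\Delta)-\Delta$ users.
\item The nodes at each depth are disjoint, and there are at most $4a/b$ of them. Indeed, an internal node $P$ has at most $2+\lceil|P|/b\rceil\le4|P|/b$ children.
\item For each internal node there is a partition $W_0,\dots,W_r$ of $[n]$ with $G_k\subseteq W_k$ and $|W_0|,|W_r|\ge n-t$. Indeed, each side has at most $(n-\Delta)/2=n-t$ users, and at least $2(n-t)$ users lie outside the middle.
\end{enumerate}

A \emph{bundle} on $P$ is a list of subsets of $P$. Each position of the list will become one element of the universe, held by the users in that subset. For a bundle $\cA$ and a set $X$ of users, let $\cA|_X$ be the bundle obtained by intersecting every subset with $X$. The \emph{arcsine law} on $(0,1)$ has density $1/(\pi\sqrt{p(1-p)})$.

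Let $M=\max\{2,\lceil(100\epsilon Ja)^2\rceil\}$. We define a distribution $\cD_P$ over bundles on each node $P$. At the root, $\cD_P$ always gives the one-entry list $(P)$. For a child $G$ of $P$, a sample from $\cD_G$ is the concatenation of $M$ independent \emph{slots}. To form a slot, draw $\cA\sim\cD_P$ and an arcsine $p$, put each user of $G$ into a set $X$ independently with probability $p$, and take $\cA|_X$. Thus a bundle at depth $k$ has exactly $M^k$ positions.

Draw $\cB_P\sim\cD_P$ \emph{independently} for every node $P$. The bundles other than the root's have at most $(4a/b)\sum_{k=1}^JM^k\le8(a/b)M^J$ positions in all. Suppose that
\begin{equation}\label{eq:bigN}
N\ge10(a/b)M^J .
\end{equation}
Give all positions distinct, uniformly random labels in $[N]$, and let $s$ be the label of the root's position. For a set $\cS$ of nodes, let $v(\cS)$ be the database in which the users hold the elements of the bundles $\cB_P$, $P\in\cS$, and nothing else. Let $H(\cS)$ be the joint law of $s$ and the protocol's output on $v(\cS)$.

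\begin{lemma}[Camouflage]\label{lem:hide}
If $P\notin\cS$ is an internal node and all its children are in $\cS$, then
\[
\TV\big(H(\cS\cup\{P\}),H(\cS)\big)\le19\,|P|\,\big(\epsilon/\sqrt M+\delta\big).
\]
\end{lemma}
\begin{proof}
Let $Z$ consist of all the labels and all the bundles except those of the children of $P$. It determines $s$. Given $Z$, the inputs of the blocks $W_0,\dots,W_r$ of property 3 are independent. Apply Lemma~\ref{lem:moving} conditionally on $Z$, where $\nu_k$ and $\mu_k$ are the laws of the inputs of $W_k$ with and without the elements of $\cB_P$. If $G_k$ is empty, then $e_k=0$.

Fix a child $G$ and a balanced cut $U$. For $p\in[0,1]$, let $F(p)$ be the law of $\Pi_U$ given $Z$ on the following database: start from $v(\cS)$, and give each user of $G$ her elements of $\cB_P$ independently with probability $p$. We will show that
\begin{equation}\label{eq:one}
\EE_Z\TV(F(1),F(0))\le\pi|G|\,\big(\epsilon/\sqrt M+\delta\big).
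\end{equation}
Each $e_k$ is at most the sum of two such distances, and $6\pi<19$, so this proves the lemma.

The law $F(p)$ is a polynomial in $p$, with derivative $\sum_{i\in G}(F_{i,1}(p)-F_{i,0}(p))$. Here $F_{i,1}$ and $F_{i,0}$ condition on user $i$ receiving, or not receiving, her elements. Hence, for an arcsine $p_0$,
\begin{equation}\label{eq:path}
\TV(F(1),F(0))\le\pi\sum_{i\in G}\EE_{p_0}\Big[\sqrt{p_0(1-p_0)}\,\TV\big(F_{i,1}(p_0),F_{i,0}(p_0)\big)\Big].
\end{equation}
Now let $Z$ be random as well. In the experiment defining $F(p_0)$, the part of $\cB_P$ that is handed out is generated exactly like a slot of $\cB_G$. Call it slot $0$. We then have $M+1$ independent, identically distributed triples $(\cA_j,p_j,X_j)$, $0\le j\le M$, with $\cA_0=\cB_P$. They are independent of all the other bundles. Since the labels are uniformly random, the slots remain exchangeable when their labels are attached.

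Fix $i\in G$, and let $x_j$ indicate that $i\in X_j$. Let $R$ consist of all the random choices made in building the database, except for $x=(x_0,\dots,x_M)$. Given $R$, the other users' inputs are fixed, the input of user $i$ is a function of $x$, and the bits $x_j$ are independent with means $p_j$. Because $U$ is balanced, the map from $x$ to $\Pi_U$ satisfies the hypothesis of Lemma~\ref{lem:corr}.

Put $\sigma_j=\sqrt{p_j(1-p_j)}\le1/2$. Let $\theta_j$ be the distance between the laws of $\Pi_U$ given $(R,x_j=1)$ and given $(R,x_j=0)$. The functions $(x_j-p_j)/\sigma_j$ are orthonormal given $R$. So for every $h$ with values in $[-1,1]$, the inequalities of Cauchy--Schwarz and Bessel give
\[
\sum_{j=0}^M\sigma_j\big|\EE[h\mid x_j=1]-\EE[h\mid x_j=0]\big|=\sum_{j=0}^M\Big|\EE\Big[h\cdot\frac{x_j-p_j}{\sigma_j}\Big]\Big|\le\sqrt{M+1}.
\]
By Lemma~\ref{lem:corr}, $\sum_j\sigma_j\theta_j\le\epsilon\sqrt{M+1}+\delta(M+1)$ for every $R$. By exchangeability, all the terms $\sigma_j\theta_j$ have the same expectation, so $\EE[\sigma_0\theta_0]\le\epsilon/\sqrt M+\delta$.

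Finally, $R$ determines $Z$ and $p_0$. By convexity of total variation distance, the expectation over $Z$ of the $i$th term of the sum in \eqref{eq:path} is at most $\EE[\sigma_0\theta_0]$. This proves \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $M\le2+(100\epsilon Ja)^2$, it suffices to derive a contradiction from \eqref{eq:bigN}.

Let $\cS_0$ consist of the root and the leaves. In $v(\cS_0)$, the element $s$ is held by $a$ users, and every other element by at most $b$. So the protocol outputs $s$ with probability at least $2/3$.

Let $\cS_1$ consist of all nodes but the root. Given the bundles and labels of these nodes, $s$ is uniform among at least $2(a/b)M^J\ge4$ unused labels. So on $v(\cS_1)$ the protocol outputs $s$ with probability at most $1/4$.

To pass from $\cS_0$ to $\cS_1$, add the internal nodes other than the root, deepest first, and then remove the root. Lemma~\ref{lem:hide} applies to every step. The internal nodes lie at depths $0,\dots,J-1$, and those at each depth contain at most $a$ users in total. Therefore
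\[
\frac5{12}\le\TV\big(H(\cS_0),H(\cS_1)\big)\le19Ja\big(\epsilon/\sqrt M+\delta\big)\le0.38,
\]
which is false.
\end{proof}

\section{The Value of an Honest Majority}
We now combine the two bounds, and then apply the moving cuts lemma to learning. In the first two subsections, $\epsilon$ is a fixed constant, $\delta=1/N$, and $N\to\infty$. A \emph{colluding fraction} $\gamma\ge1/2$ means $t=\min\{\lceil\gamma n\rceil,n-1\}$.

We will use the standard fact that any accurate private protocol has $n=\Omega(\log N)$. If every user holds just $\{y\}$, the output is $y$ with probability at least $2/3$. The output is differentially private, so on the empty database it equals $y$ with probability at least $\frac23e^{-\epsilon n}-n\delta$. Summing over $y$ gives $\frac23Ne^{-\epsilon n}\le n+1$.

\subsection{The Exact Exponent}
\begin{theorem}\label{thm:exponent}
Fix $\gamma\in[1/2,1)$ and $0<\kappa<\alpha\le1$. Let $\eta=2\gamma-1$, and suppose that $2^{J-1}<(\alpha+\eta)/(\kappa+\eta)<2^J$ for an integer $J$. Let $n^*$ be the least $n\ge2$ for which there is a private $(\alpha n,\kappa n)$-accurate protocol with colluding fraction $\gamma$. Then
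\[
\Omega\big(N^{1/(2J)}\big)\le n^*\le O\big(N^{1/(2J)}\log^{3/2}N\big).
\]
The upper bound is attained in expected time polynomial in $N$.
\end{theorem}
\begin{proof}
For the upper bound, choose constants $\gamma'>\gamma$ and $\xi>0$ for which \eqref{eq:gap} holds with $\gamma'$ in place of $\gamma$. For large $n$ we have $t\le\gamma'n$, and Theorem~\ref{thm:upper} applies.

For the lower bound, we may assume that $n$ is large, since $n=\Omega(\log N)$. Let $a=\lceil\alpha n\rceil$ and $b=\lfloor\kappa n\rfloor$. Since $\Delta=\eta n+O(1)$, we have $a+\Delta\le2^J(b+\Delta)$ and $a/b=O(1)$. Either $n>N/(100J)$, and we are done, or Theorem~\ref{thm:lower} applies and gives $N=O(n^{2J})$.
\end{proof}

\subsection{Exactly Half}
\begin{theorem}\label{thm:critical}
The least number of users for which there is a private $(n,1)$-accurate protocol is
\begin{enumerate}
\item $\Theta(\log N)$ if $t<n/2$;
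\item $2^{\Theta(\sqrt{\log N})}$ if $n$ is even and $t=n/2$;
\item $N^{\Theta(1)}$ for each fixed colluding fraction $\gamma\in(1/2,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first case is known: the users run the exponential mechanism~\cite{MT07} inside a secure computation~\cite{BGW88}.

For the upper bound in the second case, apply Theorem~\ref{thm:upper} with $\eta=0$, $\alpha=1$, $J=\lceil\sqrt{\log_2N}\rceil$ and $\kappa=\xi=2^{-J}/9$. Then \eqref{eq:gap} holds, $\kappa n\ge1$, and $n_0=2^{O(\sqrt{\log N})}$. For the lower bound, apply Theorem~\ref{thm:lower} with $a=n$, $b=1$ and $J=\lceil\log_2n\rceil$. Either $N<100Jn$ or the theorem applies. Both possibilities give $\log N=O(\log^2n)$.

In the third case $\Delta\ge\eta n$ for large $n$. So the same lower bound argument works with the constant $J=\lceil\log_2(1+1/\eta)\rceil$, and gives $N=O(n^{2J+1})$. The upper bound is Theorem~\ref{thm:upper} with $J=1$.
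\end{proof}

\subsection{Learning Parities}
In this problem $s\in\FF_2^d$ is unknown. Each user holds an example $(x,\langle s,x\rangle)$, with $x$ independent and uniform, and the goal is to output $s$. Privacy is required for all inputs. A trusted administrator needs $O(d/\epsilon)$ users~\cite{KLNRS08}. The middle of a moving cut holds only $\Delta$ users, whereas here all $n$ examples depend on $s$. We get around this by confining successive blocks of users to nested subspaces.

\begin{theorem}\label{thm:parity}
Let $\Delta=2t-n\ge1$ and $B=\lceil n/\Delta\rceil$. Suppose that $k=\lfloor d/(B+1)\rfloor\ge2$ and $\delta\le1/(100n)$. Any $(t,\epsilon,\delta)$-private protocol that outputs a uniformly random $s$ with probability at least $2/3$ has $n\ge2^{k/2}/(21\epsilon)$.
\end{theorem}
\begin{proof}
Divide the users into $B$ blocks of size at most $\Delta$. Independently of $s$, draw a uniformly random chain of subspaces $\{0\}=V_0\subset V_1\subset\dots\subset V_B\subset\FF_2^d$ with $\dim V_j=jk$. In hybrid $j$, the users of each block $j'\le j$ draw $x$ uniformly from $V_{j'}$, and the other users draw $x$ uniformly from $\FF_2^d$. All labels are $\langle s,x\rangle$. Hybrid $0$ is the real experiment. In hybrid $B$ the data depend on $s$ only through its restriction to $V_B$, so the output equals $s$ with probability at most $2^{-(d-Bk)}\le1/4$.

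To compare hybrids $j-1$ and $j$, condition on $s$ and $V_1,\dots,V_j$, so that the users' inputs are independent. Apply Lemma~\ref{lem:moving} with each user of block $j$ as a middle block, and with the other users divided into $W_0$ and $W_r$, each of size at least $n-t$.

Fix a user $i$ of block $j$ and a balanced cut $U$. Let $K(x)$ be the transcript $\Pi_U$ when user $i$ holds $(x,\langle s,x\rangle)$ and all other users follow hybrid $j-1$. The map $K$ does not depend on $V_j$, and it satisfies the hypothesis of Lemma~\ref{lem:corr}.

Let $h:\FF_2^d\to[-1,1]$. The mean of $h$ over $V_j$, minus its mean over $\FF_2^d$, is $\sum_{\chi\in V_j^\perp\setminus\{0\}}\hat h(\chi)$. We bound this difference on average over $V_j$ given $V_{j-1}$. Let $g$ be the function on $\FF_2^d/V_{j-1}$ obtained by averaging $h$ over cosets. The space $V_j/V_{j-1}$ is a uniformly random $k$-dimensional subspace of this quotient, which has dimension at least $2k$. Index its nonzero points by their coordinates in a uniformly random basis. Each of these $2^k-1$ points is uniform among the nonzero cosets, and each pair of them is a uniform pair of distinct nonzero cosets. So the values of $g$ at these points have variance at most $1$ and nonpositive covariances. Their average is therefore within $(2^k-1)^{-1/2}$, in expectation, of the average $c$ of $g$ over all nonzero cosets. This average has weight $1-2^{-k}$ in the mean over $V_j$. The zero coset changes the difference of the two means by at most $2^{-k}|g(0)-c|\le2^{1-k}$. Hence the expected absolute difference is at most $2^{-k/2}+2^{1-k}$.

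We can remove the second term by shifting each block. Modify the hybrids so that block $j$ draws $x$ from the coset $c_j+V_j$, where $c_j$ is uniform in $\FF_2^d$. Then the difference of means is $\sum_{\chi\in V_j^\perp\setminus\{0\}}\hat h(\chi)(-1)^{\langle\chi,c_j\rangle}$. Its mean square is
\[
\sum_{\chi\ne0}\hat h(\chi)^2\,\Pr[\chi\in V_j^\perp\mid V_{j-1}]\le2^{-k}.
\]
To keep the last hybrid uninformative, we take the chain to absorb the shifts: $V_j$ is a uniformly random subspace containing $V'_{j-1}$ with $k$ more dimensions, where $V'_0=\{0\}$ and $V'_j=V_j+\langle c_j\rangle$. This costs $B$ extra dimensions, which matters only for the constant. To obtain the stated bound without that cost, we distinguish two cases.

If $2^{k/2}\le21\epsilon n$, there is nothing to prove. Otherwise, note first that $\epsilon n\ge1/2$. Indeed, the output on any fixed database equals each $s'$ with probability at least $e^{-\epsilon n}\Pr[\out=s'\mid s=s']-n\delta$, and more precisely the laws of the output on any two databases are within $1-e^{-\epsilon n}+n\delta$ in total variation distance. Since $d\ge4$, success with probability $2/3$ forces $1-e^{-\epsilon n}\ge2/3-1/16-1/100$. So $2^{k/2}>10$, and for the original, unshifted hybrids the expected absolute difference is at most
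\[
\big(2^{-k}+2^{2-2k}\big)^{1/2}\le1.02\cdot2^{-k/2}.
\]
Here we used that the difference has variance at most $2^{-k}$ and mean at most $2^{1-k}$ in absolute value.

Now apply Lemma~\ref{lem:corr} to the unshifted hybrids, with the probabilities of the values of $V_j$ as weights. Each user of block $j$ has $\EE\,e_i\le2(1.02\,\epsilon2^{-k/2}+2\delta)$. Summing over all users and hybrids gives
\[
\frac5{12}\le6n\big(1.02\,\epsilon2^{-k/2}+2\delta\big)<\frac{6.12}{21}+0.12<\frac5{12},
\]
a contradiction.
\end{proof}

For a fixed colluding fraction $\gamma>1/2$ we have $B=O(1/\eta)$, so the bound is $2^{\Omega(\eta d)}$.

\section{Discussion and Open Questions}
We have determined the exponent of the number of users needed for private heavy hitters at every colluding fraction from one half upward. The answer is a staircase in the approximation ratio, with one step for each application of the map $f\mapsto2f+\eta$. An honest majority is necessary to match a trusted administrator. Without one, a constant fraction of honest users still suffices to beat $\sqrt N$ by a polynomial factor, once the approximation is coarse enough.

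Several questions remain. We have not determined the exponent when $(\alpha+\eta)/(\kappa+\eta)$ is exactly a power of two. Our protocol assumes that the coalition is fixed in advance and follows the protocol, and it would be interesting to tolerate malicious users. In the second case of Theorem~\ref{thm:critical}, where $\xi$ is not constant, our protocol does not run in polynomial time. Finally, Theorem~\ref{thm:parity} says nothing at $t=n/2$. Can parities be learned with $\mathrm{poly}(d)$ users when exactly half of them collude?

\end{document}
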